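\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem*{question}{Question}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\myR}{\mathbb{R}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\Kpi}{\mathrm{K}\pi}
\newcommand{\alt}{\mathrm{calt}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\height}{ht}
\renewcommand{\labelenumi}{(\alph{enumi})}
\numberwithin{equation}{subsection}

\title{Koszul-Hironaka closure via the residual complex}
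\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13A35. Secondary: 13D09, 14B05, 14F18}
\keywords{closure operation, resolution of singularities, tight closure, parameter ideal, residual complex}

\begin{document}

\begin{abstract}
Epstein, McDonald, R.G.\ and Schwede showed that their Koszul-Hironaka closure captures colons, and that on parameter ideals it equals canonical alteration closure and reduces modulo $p \gg 0$ to tight closure. We give a short proof of these statements in their full generality. The characteristic zero assertions are read off from one corner of a double complex, and the comparison with tight closure takes two direct computations with Frobenius. We use neither local cohomology, plus closure nor tight interiors. We also include brief proofs of their Brian\c{c}on-Skoda and test ideal theorems.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
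\tableofcontents

\section{Introduction}

Tight closure \cite{HH90} and resolution of singularities detect many of the same phenomena, see for instance \cite{Smi97,Har98,MS97,Har01}. Epstein, McDonald, R.G.\ and Schwede \cite{EMRS} extended this correspondence to the closure operation itself. For a regular alteration $\pi : Y \to \Spec R$ in equal characteristic zero, write $W_Y = \Gamma(Y,\omega_Y)$. They define the \emph{Koszul-Hironaka (KH) closure} and the \emph{canonical alteration closure} of an ideal $J = (\ff)$ by
\[
J^{\KH} = \ker\Big(R \to H_0\big(K(\ff) \otimes_R \myR\Gamma(Y,\cO_Y)\big)\Big),
\qquad
J^{\alt} = \bigcap_{Y}\, (JW_Y :_R W_Y),
\]
where $K(\ff)$ is the Koszul complex.

Their introduction states four theorems, A through D, and we keep their lettering. We regard Theorem C, which identifies the new closures with each other and with tight closure, as the main one. It is proved there using Theorem A, and we obtain the two together.

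\begin{theoremA}[Colon capturing: Theorem \ref{thm.cc}]
Let $R$ be an excellent reduced equidimensional local $\bQ$-algebra with a dualizing complex, and let $x_1,\dots,x_k$ be part of a system of parameters. Then, for $m > a \geq 0$,
\begin{align*}
(x_1^m,x_2,\dots,x_k)^{\KH} : x_1^a &\subseteq (x_1^{m-a},x_2,\dots,x_k)^{\KH},\\
(x_1,\dots,x_{k-1})^{\KH} : x_k &\subseteq (x_1,\dots,x_{k-1})^{\KH}.
\end{align*}
\end{theoremA}

\begin{theoremC}[Corollary \ref{cor.char0}, Theorem \ref{thm.modp}]
Let $R$ be an excellent domain containing $\bQ$ with a dualizing complex. Let $J = (f_1,\dots,f_t)$, where the $f_i$ form part of a system of parameters of $R_Q$ for each prime $Q \supseteq J$.
\begin{enumerate}
\item For every regular alteration $Y \to \Spec R$, we have $J^{\KH} = J^{\alt} = JW_Y :_R W_Y$.
\item If $R$ has finite type over a field, this ideal reduces to $(J_p)^*$ modulo every $p \gg 0$.
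\end{enumerate}
\end{theoremC}

Since $J^{\KH}$ is the annihilator of a single Koszul homology class, part (a) raises the following question.

\begin{question}
Why should a relation $zW_Y \subseteq JW_Y$ force $z$ to kill a Koszul homology class?
\end{question}

The answer is that the class \emph{is} a homomorphism out of $W_Y/JW_Y$. To see this, represent $\myR\Gamma(Y,\cO_Y)$ by $\Hom_R(W_Y,D)$, with $D$ the residual complex. After tensoring with $K(\ff)$, the terms $D^i$ with $i<t$ can be discarded. What is left begins in degree zero with the single module $\Hom_R(W_Y,D^t)$, and the cycles there are killed by $J$. This is Lemma \ref{lem.corner}.

\subsection{Comparison with earlier proofs}

The deep results we use for Theorems A and C are resolution of singularities, Grothendieck duality, Grauert-Riemenschneider vanishing and, for C(b) only, Hara's theorem on the reduction of $W_Y$. All four are also taken as background in \cite{EMRS}. Some form of the last is unavoidable: for an isolated rational singularity, C(b) says that the reductions are $F$-rational, which is the theorem of \cite{Har98,MS97}. We use no result proved in \cite{EMRS}, which contains the only earlier proofs of Theorem C that we know. The differences are as follows.

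\begin{itemize}
\item \textbf{\emph{One lemma gives both A and C(a).}} In \cite[Sections 4 and 6]{EMRS}, colon capturing is used to embed Koszul homology in local cohomology, where the closure of zero is computed using \cite[Theorem 8.1]{BST15}. This settles full systems of parameters, and an intersection argument and localization give the rest. Here all parameter ideals are treated at once, over a ring that need not be local.

\item \textbf{\emph{No map has to be identified.}} The closest precedent for our argument is the second proof of C(a) in \cite[Appendix A]{EMRS}, which covers more ideals and begins with the same duality isomorphism. It then invokes an acyclicity theorem of Kimura \cite[Proposition 3.6]{Kim25} and follows the Grothendieck trace through a free resolution of $W_Y$. We need neither step, because $JW_Y : W_Y$ visibly kills the whole homology module.

\item \textbf{\emph{The comparison with tight closure is direct.}} In \cite{EMRS}, one containment in C(b) rests on Bhatt's theorem on killing cohomology by finite covers \cite{Bha12}, and the other on the theory of tight interiors. We replace the first by pulling back along Frobenius, in the spirit of \cite{Smi97}, and the second by one computation with the Cartier operator. (Bhatt's theorem also gives a containment in plus closure. That is not part of Theorem C, and we do not reprove it.)
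\end{itemize}

For completeness, Section \ref{sec.BD} proves Theorems B and D. The proof of B is taken from \cite{MMRS}. Nothing in that section is needed for A or C.

\section{Background}

\subsection{Duality and regular alterations}

\begin{setting}\label{setting}
Throughout, $R$ is a reduced, locally equidimensional, excellent ring with a dualizing complex. Its characteristic is arbitrary unless specified.
\end{setting}

We represent the dualizing complex by a residual complex $D$, that is, by its minimal injective resolution. Each injective hull $E(R/Q)$ occurs in $D$ exactly once, in a degree that rises by one along each immediate specialization of $Q$ \cite[Chapter V, \S 7]{RD}. As $R$ is locally equidimensional, we may shift $D$ on each connected component of $\Spec R$ so that
\begin{equation}\label{eq.residual}
D^i = \bigoplus_{\height Q = i} E(R/Q).
\end{equation}

A \emph{regular alteration} is a proper, surjective, generically finite map $\pi : Y \to \Spec R$ with $Y$ regular, such that each component of $Y$ dominates a component of $\Spec R$. A birational one is a \emph{resolution}. Reduced excellent Noetherian $\bQ$-schemes have resolutions \cite{Hir64,Tem08}. The complex $\omega_Y := \pi^! D$ is an invertible sheaf in degree zero, and $W = W_Y := \Gamma(\omega_Y)$ is a finitely generated $R$-module.

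\begin{theorem}[{Grauert-Riemenschneider vanishing, \cite{GR70}, \cite[Theorem B]{Mur25}}]\label{thm.GR}
If $R \supseteq \bQ$ and $Y \to \Spec R$ is a regular alteration, then
\begin{equation}\label{eq.GR}
H^i(Y,\omega_Y) = 0 \quad \text{for all } i>0. \tag{GR}
\end{equation}
\end{theorem}

In any characteristic, if \eqref{eq.GR} holds then Grothendieck duality \cite[Chapter VII]{RD} gives
\begin{equation}\label{eq.duality}
\myR\Gamma(\cO_Y) \cong \myR\Hom_Y(\omega_Y,\pi^!D) \cong \myR\Hom_R(\myR\Gamma(\omega_Y),D) \cong \Hom_R(W,D).
\end{equation}

\subsection{The Koszul complex}

For $\ff = f_1,\dots,f_t$, the complex $K(\ff)$ lies in homological degrees $0,\dots,t$. We write $H_i(\ff;X) = H_i(K(\ff)\otimes_R X)$, with the convention $H_i = H^{-i}$. We call $\ff$ a sequence of \emph{parameters} if every prime containing $\ff$ has height at least $t$. The sequence in Theorem C has this property. So does any part of a system of parameters when $R$ is local, since $R$ is then catenary and equidimensional.

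Given any ideal $J = (\ff)$ and a regular alteration $\pi$, let $u \in H_0(\ff;\myR\Gamma(\cO_Y))$ be the image of $1 \in R$, and set $J^{\Kpi} := \Ann_R(u)$. Since $K(\ff)\otimes\myR\Gamma(\cO_Y) = \myR\Gamma(K(\ff)\otimes\cO_Y)$, we have
\begin{equation}\label{eq.onY}
z \in J^{\Kpi} \iff \cO_Y \xrightarrow{\ z\ } K(\ff)\otimes\cO_Y \text{ is zero in } D(Y).
\end{equation}
Applying $H_0(\ff;-)$ and using $H_0(\ff;R) = R/J$, we also see that
\begin{equation}\label{eq.c}
\text{if multiplication by $c$ factors as } R \to \myR\Gamma(\cO_Y) \to R \text{ in } D(R), \text{ then } cJ^{\Kpi} \subseteq J.
\end{equation}
Here the first arrow is the natural map.

The next lemma says that $J^{\KH} := J^{\Kpi}$ is well defined when $R \supseteq \bQ$. The splitting in its proof is due to Kov\'acs and Bhatt \cite{Kov00,Bha12}.

\begin{lemma}\label{lem.indep}
The ideal $J^{\Kpi}$ does not depend on the generators of $J$. If $R \supseteq \bQ$, it does not depend on $\pi$.
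\end{lemma}

\begin{proof}
If $g \in (\ff)$, a change of basis gives $K(\ff,g) \cong K(\ff,0) = K(\ff)\oplus K(\ff)[1]$, with $R$ mapping to the first summand. So redundant generators have no effect.

Any two regular alterations are dominated by a third. It therefore suffices to split $\cO_Y \to B := \myR \mu_*\cO_{Y'}$ for an alteration $\mu : Y' \to Y$. As $Y$ is regular, $B$ is perfect, so multiplication followed by trace gives a map $B \to \myR\mathcal{H}om(B,B) \to \cO_Y$. On each component of $Y$ it sends $1$ to the degree of $\mu$, which is a unit.
\end{proof}

\subsection{Reduction modulo \texorpdfstring{$p \gg 0$}{p >> 0}}\label{subsec.modp}

Let $R$ be a $d$-dimensional domain of finite type over a field $k \supseteq \bQ$, and let $\pi$ be a projective resolution. Over a field we use the standard dualizing complex, so that $\omega_Y = \Omega^d_Y$. Choose models $R_A$, $Y_A$, $\pi_A$, and models of the ideals under discussion, over a sufficiently large finitely generated $\mathbb{Z}$-algebra $A \subseteq k$; see \cite{HH99}. A subscript $s$ denotes the fiber over a closed point $s \in \Spec A$. A statement holds \emph{for $p \gg 0$} if it holds for all $s$ after inverting a nonzero element of $A$.

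We may assume that $Y_A$ is smooth of relative dimension $d$ over $A$, that each $R_s$ is reduced, and that each $\pi_s$ is a resolution. Then $R_s$ is equidimensional of dimension $d$ and satisfies Setting \ref{setting}. A given sequence of parameters remains one for $p \gg 0$, because the inequality $\dim R/(\ff) \leq d-t$ spreads out.

Put $W_s = \Gamma(\omega_{Y_s})$. It is a module over the normalization $S_s = \Gamma(\cO_{Y_s})$ of $R_s$. The Cartier operator, a surjection $F_*\omega_{Y_s} \to \omega_{Y_s}$, induces an additive map $T : W_s \to W_s$ with
\[
T(r^pw) = r\,T(w) \qquad (r \in S_s,\ w \in W_s).
\]

\begin{theorem}[{Hara \cite[Theorem 5.2]{Har01}}]\label{thm.Hara}
For $p \gg 0$, $W_s$ is the parameter test module of $S_s$. In particular, if $N \subseteq W_s$ is an $S_s$-submodule such that $T(N) \subseteq N$ and $W_s/N$ is torsion, then $N = W_s$.
\end{theorem}

Hara states this in Matlis dual form. The second sentence is the usual description of the parameter test module as a smallest stable submodule, see \cite{Smi97} and \cite[Section 2.5]{BST15}.

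\section{Colon capturing and canonical alteration closure}

We begin with the computation on which this section depends. Its vanishing statement is known, see \cite{Rob80,Ma18,Kim25}. The point is that the same few lines also describe $H_0$.

\begin{lemma}\label{lem.corner}
Let $\ff = f_1,\dots,f_t$ be parameters, let $J = (\ff)$, and let $M$ be a finitely generated $R$-module. Then $H_i(\ff;\Hom_R(M,D)) = 0$ for $i>0$, and there is an injection, natural in $M$,
\[
H_0(\ff;\Hom_R(M,D)) \hookrightarrow \Hom_R(M/JM,D^t).
\]
\end{lemma}

\begin{proof}
Put $K = K(\ff)$ and $C = \Hom_R(M,D)$. By \eqref{eq.residual}, $C^i$ is a direct sum of $R_Q$-modules with $\height Q = i$. For $i<t$ no such $Q$ contains $J$, so $K \otimes C^i$ is exact. Hence the inclusion $K \otimes C^{\geq t} \subseteq K \otimes C$ is a quasi-isomorphism, where $C^{\geq t}$ is the subcomplex $C^t \to C^{t+1} \to \cdots$.

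The complex $K\otimes C^{\geq t}$ is zero in positive homological degrees, and in degree zero it is just $K_t\otimes C^t = \Hom_R(M,D^t)$. The differential of an element $\varphi$ of this module has component $(\pm f_1\varphi,\dots,\pm f_t\varphi)$ in $K_{t-1}\otimes C^t$. So $H_0$ is the module of cycles in $\Hom_R(M,D^t)$, and every cycle vanishes on $JM$.
\end{proof}

\begin{theorem}\label{thm.colon}
Let $J$ be generated by parameters $\ff$, and let $\pi : Y \to \Spec R$ be a regular alteration satisfying \eqref{eq.GR}. Then $J^{\Kpi} = JW :_R W$.
\end{theorem}

\begin{proof}
By \eqref{eq.duality} and Lemma \ref{lem.corner}, $H_0(\ff;\myR\Gamma(\cO_Y))$ embeds in $\Hom_R(W/JW,D^t)$. Hence $JW : W$ kills it, and in particular kills $u$.

Conversely, each $w \in W$ defines a map $\cO_Y \to \omega_Y$. By \eqref{eq.GR} this induces
\[
H_0(\ff;\myR\Gamma(\cO_Y)) \to H_0(\ff;\myR\Gamma(\omega_Y)) = W/JW, \qquad u \mapsto \overline{w}.
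\]
So any element killing $u$ kills $W/JW$.
\end{proof}

\begin{corollary}[Theorem C(a)]\label{cor.char0}
If $R \supseteq \bQ$ and $J$ is generated by parameters, then $J^{\KH} = J^{\alt} = JW_Y :_R W_Y$ for every regular alteration $Y \to \Spec R$.
\end{corollary}

\begin{proof}
By Theorems \ref{thm.GR} and \ref{thm.colon}, each term of the intersection defining $J^{\alt}$ equals $J^{\KH}$.
\end{proof}

\begin{theorem}[Theorem A]\label{thm.cc}
Suppose $R \supseteq \bQ$ is local and $\ff,x$ is part of a system of parameters. Then $(\ff)^{\KH} : x \subseteq (\ff)^{\KH}$, and $(\ff,x^m)^{\KH} : x^a \subseteq (\ff,x^{m-a})^{\KH}$ for $m>a\geq 0$.
\end{theorem}

\begin{proof}
Let $H = H_0(\ff;\myR\Gamma(\cO_Y))$. For $n \geq 1$ we have $H_1(\ff,x^n;\myR\Gamma(\cO_Y)) = 0$ by \eqref{eq.duality} and Lemma \ref{lem.corner}. The long exact sequence of Koszul homology therefore gives an exact sequence
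\[
0 \to H \xrightarrow{\ x^n\ } H \to H_0(\ff,x^n;\myR\Gamma(\cO_Y)).
\]
Thus $x$ is a nonzerodivisor on $H$, and $(\ff,x^n)^{\KH} = \{z \in R \mid zu \in x^nH\}$. Now $xzu = 0$ implies $zu = 0$, and $x^azu \in x^mH$ implies $zu \in x^{m-a}H$. These are the two assertions.
\end{proof}

\section{Connections to positive characteristic}

In a reduced ring of characteristic $p$, an element $z$ lies in the tight closure $J^*$ if there is a nonzerodivisor $c$ with $cz^q \in J^{[q]}$ for all large $q = p^e$. We show that $J^*$ lies between the two ideals of Theorem \ref{thm.colon}. Neither containment requires parameters.

\begin{lemma}\label{lem.lower}
If $R$ has characteristic $p>0$ and $\pi$ is a resolution, then $J^{\Kpi} \subseteq J^*$ for every ideal $J$.
\end{lemma}

\begin{proof}
The map $R \to \myR\Gamma(\cO_Y)$ is an isomorphism over the total ring of fractions, and $\Hom_{D(R)}(\myR\Gamma(\cO_Y),R)$ commutes with localization. Clearing denominators in the inverse, we find a nonzerodivisor $c$ satisfying the hypothesis of \eqref{eq.c}.

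Let $J = (f_1,\dots,f_t)$ and $z \in J^{\Kpi}$. Pull back the zero map in \eqref{eq.onY} along the $e$th Frobenius of $Y$. Both complexes are finite and free, so the derived pullback raises all matrix entries to the $q$th power. Thus $z^q : \cO_Y \to K(f_1^q,\dots,f_t^q)\otimes\cO_Y$ is zero, that is, $z^q \in (J^{[q]})^{\Kpi}$. By \eqref{eq.c}, $cz^q \in J^{[q]}$ for all $q$.
\end{proof}

The other containment is the strong test module property discovered by Enescu \cite{Ene03}. We check it directly.

\begin{lemma}\label{lem.upper}
In the notation of Section \ref{subsec.modp}, for $p \gg 0$ every ideal $I \subseteq R_s$ satisfies $I^*W_s \subseteq IW_s$.
\end{lemma}

\begin{proof}
Suppose $cz^q \in I^{[q]}$ for all $e \geq e_0$, with $c$ a nonzerodivisor. The sum $N = \sum_{e\geq e_0} T^e(cW_s)$ is a $T$-stable $S_s$-submodule of $W_s$. At the generic points $c$ is a unit and $T$ is surjective, so $W_s/N$ is torsion. Hence $N = W_s$ by Theorem \ref{thm.Hara}, and
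\[
zW_s = \sum_{e\geq e_0} T^e(cz^{p^e}W_s) \subseteq \sum_{e\geq e_0} T^e(I^{[p^e]}W_s) \subseteq IW_s. \qedhere
\]
\end{proof}

\begin{theorem}[Theorem C(b)]\label{thm.modp}
Let $R$ be a domain of finite type over a field $k \supseteq \bQ$, and let $J$ be generated by parameters. Then $(J^{\KH})_s = (J_s)^*$ for $p \gg 0$.
\end{theorem}

\begin{proof}
Use the notation of Section \ref{subsec.modp}, and put $W_A = \Gamma(\Omega^d_{Y_A/A})$. The higher cohomology of $\Omega^d_{Y_A/A}$ is finitely generated over $R_A$ and vanishes over $k$, so it vanishes after we invert an element of $A$. The \v{C}ech complex of a finite affine cover is then a finite right resolution of $W_A$ by flat $A$-modules, and it stays exact under any base change. Therefore $Y_s$ satisfies \eqref{eq.GR}, and $W_s = W_A\otimes_A\kappa(s)$. For $p \gg 0$, Theorem \ref{thm.colon} and the two lemmas above now give
\[
J_sW_s : W_s \;=\; (J_s)^{\mathrm{K}\pi_s} \;\subseteq\; (J_s)^* \;\subseteq\; J_sW_s : W_s.
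\]

It remains to see that $J^{\KH} = JW : W$ reduces to $J_sW_s : W_s$. Let $w_1,\dots,w_n$ generate $W_A$, and consider
\[
R_A \to (W_A/J_AW_A)^{\oplus n}, \qquad z \mapsto (z\overline{w}_1,\dots,z\overline{w}_n).
\]
The two colon ideals are the kernels of its base changes to $k$ and to $\kappa(s)$. By generic freeness we may assume that its cokernel is $A$-free. Then both ideals are extended from its kernel, as required.
\end{proof}

\section{The Brian\c{c}on-Skoda theorem and test ideals}\label{sec.BD}

We finish with the other two theorems in the introduction of \cite{EMRS}. In this section $R \supseteq \bQ$. The first proof is that of Ma, McDonald, R.G.\ and Schwede \cite{MMRS}, specialized to the Koszul complex.

\begin{theorem}[Theorem B]
If $R$ is a domain and $J = (f_1,\dots,f_n)$ with $n \geq 1$, then $\overline{J^n} \subseteq J^{\KH}$.
\end{theorem}

\begin{proof}
We may assume $J \neq 0$. Choose a resolution on which $\mathcal{I} = J\cO_Y$ is invertible. The sheaves $L_i = K_i(\ff)\otimes\mathcal{I}^{n-i}$ form a subcomplex $L \subseteq K(\ff)\otimes\cO_Y$. Where $\mathcal{I} = (g)$, it is isomorphic to the Koszul complex on the $f_j/g$. These generate the unit ideal, so $L$ is exact. As $Y$ is normal, each $z \in \overline{J^n}$ is a section of $\mathcal{I}^n = L_0$. Hence the map in \eqref{eq.onY} factors through $L$ and is zero.
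\end{proof}

For modules $L \subseteq M$, the closure $L^{\alt}_M$ consists of those $z \in M$ with $\overline{z}\otimes w = 0$ in $M/L\otimes W_Y$ for all regular alterations $Y$ and all $w \in W_Y$. The test ideals of the two closures are
\[
\tau_{\alt}(R) = \bigcap_{L\subseteq M}(L :_R L^{\alt}_M), \qquad \tau_{\KH}(R) = \bigcap_{J \subseteq R} (J :_R J^{\KH}).
\]
Let $\mathfrak{t}$ be the sum of the images of all $R$-linear maps $W_Y \to R$, as $Y$ varies. When $R$ is a normal domain, McDonald \cite[Theorem 1.1]{McD} proved that $\mathfrak{t}$ is the de Fernex-Hacon multiplier ideal $\mJ(R)$. As in \cite{EMRS}, we take this as given. The link between test ideals and trace ideals comes from \cite{PR21}.

\begin{proposition}[Theorem D, first part]
If $R$ is a normal domain, then $\tau_{\alt}(R) = \mathfrak{t} = \mJ(R)$.
\end{proposition}

\begin{proof}
If $\overline{z}\otimes w = 0$, then $\varphi(w)\overline{z} = 0$ for every $\varphi : W_Y \to R$. So $\mathfrak{t} \subseteq \tau_{\alt}(R)$. Conversely, embed $R/\mathfrak{t}$ in an injective module $E$, and let $z$ be the image of $1$. The isomorphism $E\otimes W_Y \cong \Hom_R(\Hom_R(W_Y,R),E)$ takes $z\otimes w$ to the map $\varphi \mapsto \varphi(w)z$, which is zero. Thus $z \in 0^{\alt}_E$, and $\tau_{\alt}(R) \subseteq \Ann_R(z) = \mathfrak{t}$.
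\end{proof}

\begin{proposition}[Theorem D, second part]
If $R$ is Cohen-Macaulay and $\pi$ is a resolution, then $\tau_{\KH}(R) = \Ann_R(\omega_R/W)$.
\end{proposition}

\begin{proof}
Here $D$ resolves $\omega_R$, and $R \to \myR\Gamma(\cO_Y)$ is obtained by applying $\Hom_R(-,D)$ to the inclusion $W \subseteq \omega_R$. If $c\,\omega_R \subseteq W$, then the dual of $c : \omega_R \to W$ supplies the factorization in \eqref{eq.c}. Hence $c \in \tau_{\KH}(R)$.

Conversely, let $c \in \tau_{\KH}(R)$. KH closure commutes with localization by flat base change, so we may assume that $R$ is local of dimension $d$. Let $J$ be generated by a full system of parameters, and let $V$ be the image of $W$ in $E = \omega_R/J\omega_R$. By the naturality in Lemma \ref{lem.corner}, the homomorphism $W \to D^d$ corresponding to $u$ factors through $V$. So $\Ann_R V \subseteq J^{\KH}$, and therefore $c\Ann_R V \subseteq J$. Since $E$ is the injective hull of the residue field over $R/J$, Matlis duality gives $cE \subseteq (0 :_E \Ann_R V) = V$. That is, $c\,\omega_R \subseteq W + J\omega_R$. Letting $J$ vary, Krull's intersection theorem gives $c\,\omega_R \subseteq W$.
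\end{proof}

\end{document}
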